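\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\sH}{\mathsf H}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ud}{\mathrm d}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Singularities under the Gigli--Mantegazza flow]{Which singularities does the Gigli--Mantegazza flow remove?}
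\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gigli--Mantegazza flow measures a curve by moving the heat kernel along it in Wasserstein space. Erbar and Juillet found that the cones of angle $\pi$ and $\pi/2$ stay singular under this flow. We show that $\pi$ is the exact threshold. For a cone of any angle we determine the tangent cone and the optimal regularity at the apex. For cones of any dimension we give the asymptotics of the metric. A closed Alexandrov surface becomes Riemannian precisely at its points of angle larger than $\pi$. Every compact non-collapsed RCD space acquires a $C^{1,\alpha}$ Riemannian metric on an open set containing all its regular points.
\end{abstract}

\maketitle

\section{Introduction}

Ricci flow smooths certain singular spaces, such as compact Alexandrov surfaces \cite{Ric}, but it is not available on a general metric measure space. Gigli and Mantegazza \cite{GM} proposed a substitute that needs only a heat kernel. One sends a point $x$ to the heat kernel measure $\nu^t_x$ and defines $d_t$ by measuring the lengths of curves in the $L^2$ Wasserstein space. On a closed Riemannian manifold this gives smooth metrics tangent to the Ricci flow at $t=0$. The two flows differ in general at second order \cite{Gang}. Our subject is the question, raised by Erbar and Juillet \cite{EJ}, whether $d_t$ is Riemannian when the initial space is not.

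Bandara, Lakzian and Munn \cite{BLM} proved that a compact manifold with conic singularities remains smooth away from them. Erbar and Juillet examined the singular point itself for two cones $C(\theta)$ that are quotients of the plane. They showed that the angle at the apex becomes $\sqrt2\pi$ if $\theta=\pi$, and zero if $\theta=\pi/2$ \cite[Thms.~1.1 and 1.2]{EJ}. To our knowledge no other angle has been treated, and the flow was not known to remove any singularity of a space with a lower Ricci bound.

We begin with all two-dimensional cones. For $\beta>0$ write $\cC^\beta=C^{k,\beta-k}$, where $k$ is the integer with $k<\beta\le k+1$. A space is \emph{$\cC^\beta$-Riemannian at $x$} if near $x$ it is isometric to a domain of $\R^n$ with a Riemannian metric of class $\cC^\beta$. When we speak of \emph{the} tangent cone, we mean that the blow-ups converge in the pointed Gromov--Hausdorff sense without passing to a subsequence.

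\begin{theorem}\label{thm:cone}
Let $\theta>0$ and $t>0$.
\begin{enumerate}[(i)]
\item The tangent cone of $(C(\theta),d_t)$ at the apex is
\[
\R^+\ \text{ if }\theta<\pi,\qquad C(\sqrt2\pi)\ \text{ if }\theta=\pi,\qquad \R^2\ \text{ if }\theta>\pi.
\]
It is also the pointed Gromov--Hausdorff limit as $t\to\infty$. As $t\to0$, $d_t$ converges to the cone distance uniformly on bounded sets.
\item $(C(\theta),d_t)$ is a smooth Riemannian manifold if and only if $\theta\in2\pi\N$. For every other $\theta>\pi$ it is $\cC^\beta$-Riemannian at the apex for
\[
\beta=\min\{2\theta/\pi-2,\ \theta/\pi\},
\]
and for no larger exponent.
\end{enumerate}
\end{theorem}

Behind (ii) is a simple picture: near the apex, the new surface is the graph of $|w|^{\theta/\pi}$ in a smooth Riemannian $3$-manifold (Proposition \ref{prop:graph}).

In higher dimension the threshold is spectral. Let $Y$ be a closed connected Riemannian manifold of dimension $n-1\ge1$, with no assumption on its curvature. Let $0=\lambda_0<\lambda_1\le\cdots$ be its eigenvalues, and $\phi_j$ eigenfunctions that are orthonormal for the normalized volume. Define $\kappa_j\ge0$ by $\kappa_j(\kappa_j+n-2)=\lambda_j$. The functions $h_j=r^{\kappa_j}\phi_j$ are harmonic on the cone $C(Y)$ with metric $g=\ud r^2+r^2g_Y$.

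\begin{theorem}\label{thm:high}
Outside the apex of $C(Y)$, the distance $d_t$ is induced by a smooth metric $g_t$. As $r\to0$, uniformly in all tangent directions,
\begin{equation}\label{eq:asymp}
g_t=(1+o(1))\bigg[\frac{r^2}{2nt}\,\ud r^2+\sum_{j\ge1}\frac{\Gamma(n/2)\,(4t)^{1-\kappa_j}}{2\kappa_j\,\Gamma(\kappa_j+n/2)}\,\ud h_j^2\bigg].
\end{equation}
The tangent cone at the apex is $\R^+$ if and only if $\lambda_1>2n$.
\end{theorem}

For $C(\pi)$ and $t=1$, formula \eqref{eq:asymp} gives the radial and angular coefficients $r^2/2$ and $r^2/4$ found in \cite{EJ}. The smoothness of $g_t$ was left open there.

Our other two results need neither symmetry nor isolated singularities. On an Alexandrov surface (with curvature bounded below), let $\theta(x)$ be the total angle at $x$ and $\omega$ the curvature measure.

\begin{theorem}\label{thm:alex}
Let $X$ be a compact Alexandrov surface without boundary, $x\in X$ and $t>0$.
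\begin{enumerate}[(i)]
\item If $\theta(x)>\pi$, then $(X,d_t)$ is $\cC^\beta$-Riemannian at $x$ for every $\beta<2\theta(x)/\pi-2$.
\item If $\theta(x)<\pi$, the tangent cone of $(X,d_t)$ at $x$ is $\R^+$.
\item If $\theta(x)=\pi$, the tangent cone is a cone of angle in $(0,2\pi)$ when $\int_{X\setminus\{x\}}|\log d(x,y)|\dd|\omega|(y)<\infty$. Otherwise it is $\R^+$.
\end{enumerate}
\end{theorem}

The singular points of $X$ may be dense, but only finitely many survive, and at most four on a convex surface. The surface of a cube becomes a Riemannian manifold, while that of a tetrahedron does not.

Finally, consider a non-collapsed RCD$(K,n)$ space, that is, one whose reference measure is $\mathcal H^n$ \cite{DG}. Let $\Theta(x)\in(0,1]$ be the limit as $r\to0$ of the ratio between $\mathcal H^n(B_r(x))$ and the volume of the Euclidean $r$-ball.

\begin{theorem}\label{thm:rcd}
For $n\ge2$ and $0<\beta<2$ there is $\eps=\eps(n,\beta)>0$ with the following property. If $X$ is a compact non-collapsed $\mathrm{RCD}(K,n)$ space and $t>0$, then $(X,d_t)$ is $\cC^\beta$-Riemannian at every point of the open set $\{\Theta>1-\eps\}$.
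\end{theorem}

This set contains all regular points. If $X$ has no boundary, its complement has Hausdorff dimension at most $n-2$ \cite{DG}. The ranges of exponents in Theorems \ref{thm:alex} and \ref{thm:rcd} match Theorem \ref{thm:cone}: cones of angle just below $2\pi$ do not become $C^{1,1}$. For general spaces of dimension $n\ge3$ our condition is only sufficient, and we do not characterize the points that are regularized.

Theorem \ref{thm:rcd} may be compared with results on the original distance $d$. It admits bi-H\"older harmonic charts on such sets \cite{CJN,BNS}, and bi-Lipschitz charts at regular points according to the preprint \cite{OAI}. It is Riemannian under an injectivity radius assumption \cite{HZ}, but not in general. The analogous embedding into $L^2$ is studied in \cite{AHPT}.

Section \ref{sec:constr} recalls the construction. Section \ref{sec:cones} proves Theorems \ref{thm:cone} and \ref{thm:high}. Section \ref{sec:compact}, which is independent of Section \ref{sec:cones}, proves Theorems \ref{thm:alex} and \ref{thm:rcd}.

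\section{Construction of the flow}\label{sec:constr}

Throughout, $n\ge2$, $m=\mathcal H^n$, and $(X,d,m)$ is a cone $C(Y)$ with apex $o$ or a compact non-collapsed RCD$(K,n)$ space. The second class includes compact Alexandrov surfaces \cite{Pet,GKO}. Let $p_t$ be the kernel of $e^{t\Delta}$, let $\nu_x^t=p_t(x,\cdot)m$, and let $W$ be the $L^2$ Wasserstein distance. Put
\[
\tilde d_t(x,y)=W(\nu^t_x,\nu^t_y).
\]
As in \cite{EJ}, $d_t$ is the length distance of $\tilde d_t$, the infimum being taken over all $\tilde d_t$-Lipschitz curves. (In \cite{GM} only curves that are absolutely continuous for $d$ are admitted.) The definition also makes sense for $\theta>2\pi$, where $x\mapsto\nu_x^t$ is not Lipschitz.

The map $x\mapsto\nu^t_x$ is continuous, and it is injective by analyticity in $t$. On a cone it is proper, since the radial motion is the same as in $\R^n$ and so
\begin{equation}\label{eq:moment}
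W(\nu_x^t,\delta_o)^2=d(o,x)^2+2nt.
\end{equation}
Thus $\tilde d_t$ induces the original topology, and small $d_t$-distances can be computed locally. We compute speeds with the following result.

\begin{proposition}[{\cite[Thm.~3.5]{GH}}]\label{prop:GH}
Let $(\mu_\tau)_{\tau\in[0,1]}$ be a $W$-continuous curve with $\mu_\tau\le Cm$, and let $0\le N\in L^2(0,1)$. The curve is absolutely continuous with speed at most $N$ a.e.\ if and only if, for every integrable Sobolev function $\varphi$, the function $\tau\mapsto\int\varphi\dd\mu_\tau$ is absolutely continuous and
\[
\Big|\frac{\ud}{\ud\tau}\int\varphi\dd\mu_\tau\Big|\le N(\tau)\norm{\nabla\varphi}_{L^2(\mu_\tau)}\quad\text{for a.e. }\tau.
\]
\end{proposition}

In our spaces $W^{1,2}$ is separable, and compactly supported Lipschitz functions are dense in it. For the curves below, the speed is therefore a.e.\ the norm of $\partial_\tau\mu_\tau$ dual to $\norm{\nabla\varphi}_{L^2(\mu_\tau)}$.

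\section{The flow starting from an arbitrary cone}\label{sec:cones}

Let $X=C(Y)$, with points $x=(r,\xi)$ and $y=(s,\eta)$. Parabolic scaling gives
\begin{equation}\label{eq:scale}
d_t(x,x')=\sqrt{2t}\;d_{1/2}\big(x/\sqrt{2t},\,x'/\sqrt{2t}\big).
\end{equation}
So the limit $t\to\infty$ is the blow-up at $o$, and we may fix $t=1/2$. As in \cite{EJ}, we solve the continuity equation to lowest order at the apex. Separation of variables replaces the lifting to the plane, and a weighted estimate controls the errors and all higher derivatives.

\subsection{The heat kernel}

Let $\gamma=\nu_o^{t}$ be the probability measure proportional to $e^{-s^2/2}m$. Cheeger's formula \cite{Che}, with the Bessel functions expanded in series, states that $\nu^t_x=f_x\gamma$, where
\begin{equation}\label{eq:kernel}
\begin{split}
f_x(y)&=e^{-r^2/2}E_\xi(rs,\eta),\\
E_\xi(s,\eta)&=\sum_{j,k\ge0}\frac{\Gamma(n/2)\,(s/2)^{\kappa_j+2k}}{k!\,\Gamma(\kappa_j+k+n/2)}\,\phi_j(\xi)\phi_j(\eta).
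\end{split}
\end{equation}
The number of $\kappa_j\le R$ grows polynomially in $R$, and so do the $C^l$ norms of the corresponding $\phi_j$. The coefficient of a term of degree $\delta=\kappa_j+2k$ is at most $C^{1+\delta}/\Gamma(\delta+1)$. Hence any part of the series containing only degrees $\ge\delta_0$ is $O(s^{\delta_0}e^{Cs})$. This remains true after applying a fixed number of derivatives $s\partial_s$, $\nabla_\xi$, $\nabla_\eta$. We use these bounds without further comment.

For $A\ge1$, let $\cK_A$ be the convex set of continuous probability densities $f$ with respect to $\gamma$, smooth outside $o$, such that
\[
A^{-1}\le f\le A\ \text{ on }\{s\le1\},\qquad |\partial_sf|\le Af\ \text{ on }\{s\ge1\}.
\]
Such densities satisfy $A^{-1}e^{-As}\le f\le Ae^{As}$.

\begin{lemma}\label{lem:class}
For $x$ in a bounded set, all $f_x$ belong to one class $\cK_A$.
\end{lemma}

\begin{proof}
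The function $E_\xi$ is positive, because the heat kernel is. Termwise differentiation gives $\Delta E_\xi=E_\xi$. The region $\{s\ge1/2\}$ has bounded geometry, so Harnack's inequality and interior estimates give $|\nabla\log E_\xi|\le C$ on $\{s\ge1\}$. On $\{s\le1\}$, both $\log E_\xi$ and $s\partial_sE_\xi$ are bounded, uniformly in $\xi$. Thus $|s\partial_s\log E_\xi|\le C(1+s)$ everywhere, and $|\partial_s\log f_x|\le C(s^{-1}+r)$. The two-sided bound for $f_x$ on $\{s\le1\}$ follows by compactness.
\end{proof}

\subsection{Weighted estimates for the continuity equation}

For functions and vector fields put $\norm{V}_M=\norm{e^{Ms}V}_{L^2(\gamma)}$. The next lemma is an estimate of Agmon type.

\begin{lemma}\label{lem:weighted}
Let $f\in\cK_A$. Let $b$ be a function with $\int b\dd\gamma=0$ and $V$ a vector field, both with all norms $\norm\cdot_M$ finite. There is a unique $u=S_f(b,V)\in W^{1,2}(f\gamma)$ with $\int u\dd\gamma=0$ such that
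\begin{equation}\label{eq:weak}
\int f\ip{\nabla u,\nabla\varphi}\dd\gamma=\int\big(b\varphi+\ip{V,\nabla\varphi}\big)\dd\gamma\qquad\forall\varphi\in W^{1,2}(f\gamma).
\end{equation}
For every $M\ge0$,
\[
\norm u_M+\norm{\nabla u}_M\le C(A,M)\big(\norm b_{M+A}+\norm V_{M+A}\big).
\]
\end{lemma}

\begin{proof}
Unmarked norms are those of $L^2(f\gamma)$. The density $\varpi=fs^{n-1}e^{-s^2/2}$ satisfies $\partial_s\varpi\le-s\varpi/2$ for $s\ge2(A+n)$. If $R\ge2(A+n)$ and $v$ has compact support in $\{s\ge R\}$, then
\[
\frac R2\int v^2\varpi\le-\int v^2\partial_s\varpi=2\int v\,\partial_sv\,\varpi,
\]
so $\norm v\le\frac4R\norm{\nabla v}$. Using a cutoff between $R$ and $R+1$, we obtain
\begin{equation}\label{eq:hardy}
\norm v\le\tfrac4R\norm{\nabla v}+2\norm{v1_{\{s\le R+1\}}}\qquad\forall v\in W^{1,2}(f\gamma).
\end{equation}
On $\{s\le R+1\}$ the measure $f\gamma$ is comparable to $m$. The Poincar\'e inequality on this ball and \eqref{eq:hardy} give a Poincar\'e inequality for $f\gamma$ with constant $C(A)$. By Lax--Milgram, \eqref{eq:weak} has a solution, unique up to constants. Normalizing it for now by $\int uf\dd\gamma=0$, we have
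\[
\norm u\le C(\norm{b/f}+\norm{V/f}).
\]

Let $\psi=e^{M\min(s,L)}$, $v=\psi u$ and $D=\norm{\psi b/f}+\norm{\psi V/f}$. Test \eqref{eq:weak} with $\psi^2u$. Since $|\nabla v|^2=\ip{\nabla u,\nabla(\psi^2u)}+u^2|\nabla\psi|^2$, we get
\[
\norm{\nabla v}^2\le M^2\norm v^2+D\big(\norm{\nabla v}+(1+M)\norm v\big).
\]
Hence $\norm{\nabla v}\le C_M(\norm v+D)$. Take $R\ge8C_M$ in \eqref{eq:hardy} and absorb $\norm v/2$. The last term of \eqref{eq:hardy} is at most $2e^{M(R+1)}\norm u$. Therefore $\norm{\psi u}+\norm{\psi\nabla u}\le C(A,M)D$, uniformly in $L$. Let $L\to\infty$, replace $M$ by $M+A/2$, and use the bounds on $f$. This gives the estimate. Subtracting $\int u\dd\gamma$ changes only the constant.
\end{proof}

Define the quadratic form
\[
G_f(b)=\int b\,S_f(b,0)\dd\gamma=\int f\,|\nabla S_f(b,0)|^2\dd\gamma .
\]
It is the square of the norm of $b\gamma$ dual to $\norm{\nabla\varphi}_{L^2(f\gamma)}$. From \eqref{eq:weak} we have
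\begin{equation}\label{eq:resolvent}
S_{f'}(b,V)-S_f(b,V)=S_{f'}\big(0,(f-f')\nabla S_f(b,V)\big).
\end{equation}

\begin{lemma}\label{lem:smooth}
Let $f_z\in\cK_A$ depend smoothly on a parameter $z$ in a Euclidean domain, with $|\partial_z^kf_z|\le C_ke^{C_ks}$ for all $k$. Then the tensor $G_{ij}(z)=G_{f_z}(\partial_if_z,\partial_jf_z)$ is smooth, with bounded derivatives of every order. With $u_i=S_f(\partial_if,0)$,
\begin{equation}\label{eq:dG}
\partial_kG_{ij}=\int\big(u_j\,\partial_{ik}f+u_i\,\partial_{jk}f-\partial_kf\,\ip{\nabla u_i,\nabla u_j}\big)\dd\gamma.
\end{equation}
\end{lemma}

\begin{proof}
We use all the norms $\norm\cdot_M$ on the data, and all the norms $\norm u_M+\norm{\nabla u}_M$ on solutions. By \eqref{eq:resolvent} and Lemma \ref{lem:weighted}, $u=S_{f_z}(b_z,V_z)$ is continuous in $z$ when the data are. The same argument for difference quotients shows that $u$ is $C^1$ when the data are, with
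\[
\partial_ku=S_f(\partial_kb,\ \partial_kV-\partial_kf\,\nabla u).
\]
Induction gives smoothness and the bounds. Testing the equation for $\partial_ku_j$ with $u_i$ gives \eqref{eq:dG}.
\end{proof}

\begin{proposition}\label{prop:tensor}
The formula $g_t(v,v)=G_{f_x}(\partial_vf_x)$ defines a smooth Riemannian metric on $X\setminus\{o\}$. The distance $d_t$ is obtained by minimizing $g_t$-length among continuous curves that are locally Lipschitz outside $o$.
\end{proposition}

\begin{proof}
Smoothness follows from Lemmas \ref{lem:class} and \ref{lem:smooth}. Suppose $\partial_vf_x=0$. Then $\ud r(v)=0$ by \eqref{eq:moment}, and next $\ud\phi_j(v)=0$ for all $j$ by \eqref{eq:kernel}. Eigenfunctions span a dense subspace of $C^\infty(Y)$, so $v=0$. Thus $g_t$ is positive definite.

It also follows that the functions $x\mapsto\int\varphi\dd\nu_x^t$, with $\varphi$ Lipschitz and compactly supported, contain local coordinates at every $x\ne o$. They are $\tilde d_t$-Lipschitz. So a $\tilde d_t$-Lipschitz curve is locally Lipschitz outside $o$, where its speed is the $g_t$-speed by Proposition \ref{prop:GH}. Its speed vanishes at almost every time at which it is at $o$. Conversely, a curve of finite $g_t$-length may be shortened so as to meet $o$ at most once. Its $\tilde d_t$-length then equals its $g_t$-length, by Proposition \ref{prop:GH} and continuity.
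\end{proof}

\subsection{The metric near the apex}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Put $q=r^2$ and
\[
c_j=\frac{\Gamma(n/2)}{2^{\kappa_j}\Gamma(\kappa_j+n/2)}=\norm{h_j}_{L^2(\gamma)}^{-2}.
\]
Choose $J$ such that $(\phi_1,\dots,\phi_J)$ is an immersion of $Y$ and $\kappa_{J+1}>\kappa_J\ge2$. By homogeneity,
\begin{equation}\label{eq:N}
N(v)^2:=\ud q(v)^2+\sum_{j=1}^J\ud h_j(v)^2\ge c\,r^{2\kappa_J-2}|v|^2\qquad(r\le1).
\end{equation}
Write \eqref{eq:kernel} as $f_x(y)=\sum_jh_j(x)\psi_j(q,y)$, with $h_0=1$. Then
\[
\psi_j(0,\cdot)=c_jh_j,\qquad \partial_q\psi_0(0,\cdot)=\frac{s^2-n}{2n}.
\]
For $j\le J$ and $q\le1$, the function $\psi_j$ and its first two $q$-derivatives are $O(e^{Cs})$. The terms $j>J$ contribute $O(r^{\kappa_{J+1}-1}|v|e^{Cs})$ to $\partial_vf_x$. In view of \eqref{eq:N}, as $r\to0$,
\[
\partial_vf_x=b_0+o(1)N(v)e^{Cs},\qquad b_0=\frac{s^2-n}{2n}\,\ud q(v)+\sum_{j=1}^Jc_j\,\ud h_j(v)\,h_j.
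\]
Moreover $f_x=1+o(1)e^{Cs}$. Lemma \ref{lem:weighted} and \eqref{eq:resolvent} now give
\[
g_t(v,v)=G_1(b_0)+o(1)N(v)^2.
\]

The functions $s^2-n$ and $h_j$, $j\ge1$, are orthogonal in $L^2(\gamma)$. They are eigenfunctions of $-\Delta+s\partial_s$, with eigenvalues $2$ and $\kappa_j$. Since $\int(s^2-n)^2\dd\gamma=2n$,
\[
G_1(b_0)=\frac{\ud q(v)^2}{4n}+\sum_{j=1}^J\frac{c_j}{\kappa_j}\,\ud h_j(v)^2.
\]
This is comparable to $N(v)^2$. By \eqref{eq:N}, extending the sum to all $j$ adds only $o(1)N(v)^2$. This proves \eqref{eq:asymp} for $t=1/2$, and \eqref{eq:scale} gives it for all $t$.

If $\lambda_1>2n$, then $\kappa_1>2$. By \eqref{eq:asymp}, $d_t(o,x)\sim r^2/\sqrt{4n}$, while the sphere of radius $r$ has $d_t$-diameter $O(r^{\kappa_1})=o(r^2)$. So the tangent cone is $\R^+$.

If $\kappa_1\le2$, take two rays on which $\phi_1$ has opposite signs. On them $d_t(o,x)\le Cr^{\kappa_1}\le C'|h_1(x)|$. By \eqref{eq:asymp}, $h_1$ is $d_t$-Lipschitz near $o$. Hence points of the two rays at small $d_t$-distance $\varrho$ from $o$ are at least $c\varrho$ apart, and no blow-up is $\R^+$.
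\end{proof}

Let $\kappa_*=\min(\kappa_1,2)$. Let $\Phi$ be the map whose components are those among $r^2/\sqrt{4n}$ and $\sqrt{c_j/\kappa_j}\,h_j$, $j\ge1$, that have degree $\kappa_*$. Denote by $g^\Phi$ the pull-back of the Euclidean metric under $\Phi$.

\begin{proposition}\label{prop:tangent}
Suppose that $\Phi$ vanishes only at $o$, as is the case if $\lambda_1\ge2n$ or if $Y$ is homogeneous. Then the tangent cone of $(X,d_t)$ at $o$ is the metric space associated with the length pseudo-distance of $g^\Phi$.
\end{proposition}

\begin{proof}
Let $g^\eps$ be the pull-back of $\eps^{-2\kappa_*}g_t$ under $x\mapsto\eps x$. By \eqref{eq:asymp}, on every bounded set,
\[
(1-o(1))\,g^\Phi\le g^\eps\le g^\Phi+o(1)\,r^{2\kappa_*-2}g\qquad(\eps\to0).
\]
Since $|\Phi|\ge cr^{\kappa_*}$, curves of bounded $g^\eps$-length that start in a bounded set stay in a bounded set. Thus the distances converge pointwise to that of $g^\Phi$. The upper bound makes them equicontinuous, so they converge uniformly on bounded sets.
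\end{proof}

For example, if $Y$ is a round sphere of radius larger than $\sqrt{(n-1)/(2n)}$, the tangent cone is $\R^n$.

\subsection{Two-dimensional cones}

Now let $Y=\R/\theta\Z$, $a=\theta/\pi$ and $\kappa=\kappa_1=2/a$. We use the coordinate $w=r^\kappa e^{i\kappa\xi}\in\mathbb C$, so that $r^2=|w|^a$.

\begin{proof}[Proof of Theorem \ref{thm:cone} (i)]
Apply Proposition \ref{prop:tangent}. If $\theta<\pi$, then $\Phi$ is a multiple of $r^2$. If $\theta>\pi$, it is a multiple of $w$. If $\theta=\pi$, then $\Phi=8^{-1/2}(|w|,w)$ parametrizes a round cone of angle $\sqrt2\pi$. The limit $t\to\infty$ follows from \eqref{eq:scale}.

For the limit $t\to0$ we first show that $g_{1/2}\le(1+o(1))g$ as $r\to\infty$. By reflection symmetry, $\partial_r$ and $\partial_\xi$ are orthogonal. Rotating $x$ rotates $\nu_x^t$, so
\[
g_{1/2}(\partial_\xi,\partial_\xi)\le\int s^2\dd\nu^t_x=r^2+2.
\]
From $\Delta E_\xi=E_\xi$ we get $r\partial_rf_x=(-\Delta+s\partial_s)f_x$. Integration by parts and Cauchy--Schwarz then give
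\begin{equation}\label{eq:radial}
g_{1/2}(\partial_r,\partial_r)\le\int|\nabla\log E_\xi|^2(rs,\eta)\dd\nu^t_x(s,\eta).
\end{equation}
A positive solution of $\Delta u=u$ on a Euclidean disc of radius $R$ has a Bessel expansion $\sum a_jI_{|j|}(\rho)e^{ij\vartheta}$, with $|a_1|I_1(R)\le a_0I_0(R)$. Hence $|\nabla\log u|(0)\le I_0(R)/I_1(R)$, which tends to $1$ as $R\to\infty$. Lifting $E_\xi$ by the exponential map, we find $|\nabla\log E_\xi|\le1+o(1)$ at infinity. For fixed $L$, the region $\{rs\le L\}$ contributes at most $C_Lr^{-2}e^{-r^2/2}$ to \eqref{eq:radial}. This proves the claim.

By scaling, $d_t\le(1+\eps)d+C_\eps\sqrt t$ for every $\eps>0$. The cone is bi-Lipschitz to the plane, so its heat kernel has Gaussian upper bounds and $W(\nu^t_x,\delta_x)\le C\sqrt t$. Therefore $d_t\ge\tilde d_t\ge d-2C\sqrt t$.
\end{proof}

For the regularity statement we treat $w$ and $q=r^2$ as independent variables.

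\begin{proposition}\label{prop:graph}
Let $\theta\ge\pi$. There is a smooth $O(2)$-invariant Riemannian metric $G$ near the origin of $\mathbb C\times\R$ such that, near the apex, $g_t$ is the metric induced on the surface $\{q=|w|^a\}$. With the index $1$ referring to $\operatorname{Re}w$, at the origin we have
\begin{equation}\label{eq:christoffel}
\partial_qG_{11}-2\,\partial_1G_{1q}=\tfrac12G_{11}.
\end{equation}
\end{proposition}

\begin{proof}
On the convex body $D=\{|w|^a\le q\le1\}$ define
\[
f_{w,q}(s,\eta)=e^{-q/2}\sum_{j\in\Z,\ k\ge0}\frac{(s/2)^{|j|\kappa+2k}}{k!\,\Gamma(|j|\kappa+k+1)}\,w^{[j]}q^ke^{-ij\kappa\eta},
\]
where $w^{[j]}=w^j$ for $j\ge0$ and $w^{[j]}=\bar w^{|j|}$ for $j<0$. On $\{q=|w|^a\}$ this is $f_x$. For fixed $q$ it is harmonic in $w$, hence a Poisson average of the $f_x$ with $r^2=q$. So all $f_{w,q}$ lie in one class $\cK_A$. Each derivative in $(w,q)$ is $O(e^{Cs})$ on $D$.

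By Lemma \ref{lem:smooth}, the associated tensor $G$ has bounded derivatives of all orders in the interior of $D$. By \eqref{eq:resolvent}, both $G$ and the right side of \eqref{eq:dG} are continuous on $D$. Extend $G$ smoothly by Whitney's theorem, and average over $O(2)$. This does not change $G$ on $D$.

At the origin $f=1$, and the three partial derivatives of $f$ are linearly independent. So $G$ is positive definite there. For a constant $c>0$ we have
\[
\partial_1f=cs^\kappa\cos\kappa\eta,\quad u_1=\frac{\partial_1f}\kappa,\quad \partial_qf=\frac{s^2-2}4,\quad u_q=\frac{s^2-2}8.
\]
The function $\partial_{11}f$ is a multiple of $s^{2\kappa}\cos2\kappa\eta$, hence orthogonal to $u_q$. Furthermore
\[
\ip{\nabla u_1,\nabla u_q}=\tfrac\kappa4u_1,\quad |\nabla u_1|^2=c^2s^{2\kappa-2},\quad \int s^{2\kappa}\dd\gamma=2\kappa\int s^{2\kappa-2}\dd\gamma.
\]
By \eqref{eq:dG}, the left side of \eqref{eq:christoffel} equals
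\[
\int\big(2\,\partial_1f\ip{\nabla u_1,\nabla u_q}-\partial_qf\,|\nabla u_1|^2\big)\dd\gamma=\frac\kappa2G_{11}-\frac{\kappa-1}2G_{11}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone} (ii)]
For $\theta\le\pi$ the tangent cone is not Euclidean, so let $a>1$. Write $w=\rho e^{i\vartheta}$. By invariance,
\[
G=P\,|\ud w|^2+Q\rho^2\ud\rho^2+2T\rho\dd\rho\dd q+Z\dd q^2,
\]
where $P,Q,T,Z$ are smooth functions of $(\rho^2,q)$. Setting $q=\rho^a$ gives
\[
g_t=P\big(|\ud w|^2+B\dd\rho^2\big),\qquad B=\frac{Q\rho^2+2aT\rho^a+a^2Z\rho^{2a-2}}{P}.
\]
In the coordinate $w$, the tensor $\rho^b\ud\rho^2$ has coefficients that are homogeneous of degree $b$ and smooth outside $0$. So it is of class $\cC^b$, and it is smooth if $b$ is a positive even integer. Thus $g_t\in\cC^\beta$, and $g_t$ is smooth if $\theta\in2\pi\N$.

Suppose $\theta\notin2\pi\N$, so that $\beta$ is not an even integer. Put
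\[
\chi(\rho)=\int_0^\rho\big(\sqrt{1+B(\sigma)}-1\big)\frac{\ud\sigma}\sigma,\qquad \zeta=we^{\chi(\rho)}.
\]
Then $g_t=e^\Lambda|\ud\zeta|^2$ with $\Lambda=\log P-2\chi$. Taylor expansion gives
\begin{equation}\label{eq:Lambda}
\Lambda=(\text{polynomial in }\rho^2)+c\rho^\beta+o(\rho^\beta).
\end{equation}
Evaluating all coefficients at the origin and using \eqref{eq:christoffel}, we have
\[
c=-\frac{a^2Z}{\beta P}\ \text{ if }a<2,\qquad c=\frac{\partial_qP-2T}{P}=\frac12\ \text{ if }a>2.
\]
In both cases $c\ne0$. Up to $o(|\zeta|^\beta)$, $\rho^2$ is a polynomial in $|\zeta|^2$. So \eqref{eq:Lambda} also holds with $|\zeta|$ in place of $\rho$, with the same $c$. No polynomial in $\zeta,\bar\zeta$ agrees with $|\zeta|^\beta$ up to $o(|\zeta|^\beta)$. Hence $\Lambda$ is not $\cC^{\beta'}$ in $\zeta$ for any $\beta'>\beta$.

Assume that the space were $\cC^{\beta'}$-Riemannian at $o$ for some $\beta'>\beta$, which we may take non-integral. By the Korn--Lichtenstein theorem it would have an isothermal coordinate with conformal factor in $\cC^{\beta'}$. The transition to $\zeta$ is an isometry between continuous conformal metrics. It is therefore $1$-quasiconformal, hence holomorphic or antiholomorphic. This gives $\Lambda\in\cC^{\beta'}$, a contradiction.
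\end{proof}

\section{Smoothing compact singular spaces}\label{sec:compact}

\subsection{Preliminaries}

Let $X$ be a compact non-collapsed RCD$(K,n)$ space and fix $t>0$. Wasserstein contraction gives $d_t\le e^{-Kt}d$. From now on $\lambda_j$ and $e_j$ denote the eigenvalues and orthonormal eigenfunctions of $X$. We use the following facts.
\begin{itemize}
\item The heat kernel is continuous and positive. For $j\ge1$ we have $\lambda_j\ge cj^{2/n}$ and $\norm{e_j}_\infty+\Lip e_j\le C\lambda_j^C$ \cite[Appendix]{AHPT}.
\item For $r\le1$, the Lipschitz constant of a function $f$ on $B_{r/2}$ is at most $C(r^{-1}\norm f_{L^\infty(B_r)}+r\norm{\Delta f}_{L^\infty(B_r)})$ \cite{Jia}.
\item There are Lipschitz cutoff functions with bounded Laplacian \cite[Lem.~3.1]{MN}.
\end{itemize}
Let $\cD$ be the space of functions with bounded Laplacian, normed by $\norm f_\infty+\norm{\Delta f}_\infty$. Put
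\begin{equation}\label{eq:F}
F(x)=p_t(x,\cdot)=\sum_je^{-\lambda_jt}e_j(x)\,e_j\in C(X).
\end{equation}

Let $\sH$ be the dual of $W^{1,2}(X)/\R$. It contains the continuous functions of mean zero. For positive $f\in C(X)$, the form $\int f\ip{\nabla\cdot,\nabla\cdot}\dd m$ defines an isomorphism $A_f:W^{1,2}/\R\to\sH$, which is linear in $f$. Hence $G_f(b)=\ip{b,A_f^{-1}b}$ is the square of an equivalent Hilbert norm on $\sH$, and it depends smoothly on $f\in C(X)$.

\begin{lemma}\label{lem:speed}
A curve $(x_\tau)$ is $\tilde d_t$-Lipschitz if and only if $F(x_\tau)-F(x_0)$ is Lipschitz in $\sH$. Its squared speed is then $G_{F(x_\tau)}(\partial_\tau F(x_\tau))$ for a.e.\ $\tau$.
\end{lemma}

\begin{proof}
By compactness and injectivity, either condition makes the curve continuous in $X$. The kernel $p_t$ is bounded above and away from zero, and Lipschitz curves in $\sH$ are differentiable a.e. The assertion is thus Proposition \ref{prop:GH}.
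\end{proof}

\subsection{A criterion for smoothing}

Let $0<\alpha<1$. An \emph{$\alpha$-chart} is a homeomorphism $u$ from an open subset of $X$ onto a ball of $\R^n$, with harmonic components, such that
\[
\norm{f\circ u^{-1}}_{C^{1,\alpha}}\le C\norm f_{\cD}\qquad\forall f\in\cD.
\]
It need not be bi-Lipschitz for $d$.

\begin{proposition}\label{prop:criterion}
If $\alpha\ne1/2$, then $(X,d_t)$ is $\cC^{2\alpha}$-Riemannian at every point in the domain of an $\alpha$-chart.
\end{proposition}

A similar doubling of the exponent is familiar from the study of $C^{1,\alpha}$ isometric immersions \cite{CDS}.

\begin{proof}
\emph{The distance is Riemannian.} By \eqref{eq:F}, $F$ is a $C^{1,\alpha}$ map from the chart to $C(X)$. Suppose $\partial_vF=0$ at some point. There $\partial_ve_j=0$ for all $j$, so $\partial_ve^{\tau\Delta}f=0$ for all $f\in\cD$ and $\tau>0$. As $\tau\to0$, $e^{\tau\Delta}f$ tends to $f$ uniformly and stays bounded in $\cD$. It therefore converges in $C^1$ in the chart, and $\partial_vf=0$. Take $f=\chi\ip{u,v}\in\cD$, with $\chi$ a cutoff equal to $1$ near the point. This gives $v=0$.

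So $F$ is an immersion, and it is locally bi-Lipschitz from the chart to $\sH$. By Lemma \ref{lem:speed}, $d_t$ is locally the distance of the $\cC^\alpha$ metric $g_t(v,v)=G_F(\partial_vF)$.

\medskip
\emph{Adapted coordinates.} Put $\beta=2\alpha$. Fix a point of the chart; all constants below are locally uniform in this point. Let $F_0$ and $L$ be the value and the differential of $F$ there. Let $\Pi$ be the $G_{F_0}$-orthogonal projection onto the range of $L$. Then $y=L^{-1}\Pi(F-F_0)$ is a $C^{1,\alpha}$ coordinate, and
\[
F=F_0+Ly+N(y),\qquad \Pi N=0,\qquad\norm{DN(y)}_{C(X)}\le C|y|^\alpha.
\]
Since $G_{F_0}(Lv,DN\,v)=0$, for $|v|=1$ we get
\[
g_t(v,v)=G_{F_0+Ly}(Lv)+O(|y|^{1+\alpha})+O(|y|^{2\alpha}).
\]
The first term is a smooth metric in $y$. After a change of variables of degree two we may thus assume
\begin{equation}\label{eq:flat}
(g_t)_{ij}=\delta_{ij}+O(|y|^\beta).
\end{equation}

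\medskip
\emph{Harmonic coordinates.} A $\cC^\alpha$ metric has local harmonic coordinates of class $C^{1,\alpha}$ \cite[Ch.~3, \S9]{Tay}. Fix such coordinates $z$ for $g_t$, and take adapted coordinates $y$ at any point of their domain. By \eqref{eq:flat}, $\Delta_yz=\operatorname{div}_yV$ with $|V|\le C|y|^\beta$.

Let $\mathcal E(\varrho)$ be the distance of $D_yz$ from the affine functions, in the averaged $L^2$ norm on $B_\varrho$. Let $h$ be the Euclidean harmonic map with the boundary values of $z$ on $B_\varrho$. In the same norm, $D_yz-D_yh$ is at most $C\varrho^\beta$. Interior estimates for the harmonic function $D_yh$ give
\[
\mathcal E(\tau\varrho)\le C\tau^2\mathcal E(\varrho)+C\tau^{-n/2}\varrho^\beta\qquad(0<\tau\le1/2).
\]
As $\beta<2$, iteration gives $\mathcal E(\varrho)\le C\varrho^\beta$. As $\beta\ne1$, comparing the approximating functions on dyadic scales gives a single polynomial of degree less than $\beta$, with bounded coefficients, that is within $C\varrho^\beta$ of $D_yz$ on every $B_\varrho$.

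By \eqref{eq:flat}, the functions $g_t^{-1}(\ud z^i,\ud z^j)$ admit approximations of the same kind. Moreover $y$ is an affine function of $z$ up to $O(\varrho^{1+\alpha})$, and $1+\alpha>\beta$. So the approximations can be taken polynomial in $z$. This holds uniformly at every point. By Campanato's characterization of H\"older spaces \cite{Cam}, the coefficients of $g_t$ in the coordinates $z$ are of class $\cC^\beta$.
\end{proof}

\subsection{Non-collapsed RCD spaces}

Theorem \ref{thm:rcd} follows from Proposition \ref{prop:criterion} and the next result. The first iteration in its proof is a version of the transformation and canonical Reifenberg theorems of Cheeger, Jiang and Naber \cite{CJN}; see \cite{BNS} for RCD spaces.

\begin{proposition}
For $0<\alpha<1$ there is $\eps(n,\alpha)>0$ such that every point $x$ with $\Theta(x)>1-\eps$ lies in the domain of an $\alpha$-chart.
\end{proposition}

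\begin{proof}
Define $\iota>0$ by $(2-2\iota)/(1+\iota)=1+\alpha$. We choose small numbers $\tau$, $\delta$, $\eps$ in this order, depending only on $n$ and $\alpha$. Constants $C$ depend only on $n$.

\medskip
\emph{Euclidean approximation.} A \emph{frame} on $B_r(y)$ is a map $\psi$ to $\R^n$ with $\psi(y)=0$ that distorts distances by at most $\delta r$ and whose image is $\delta r$-dense in $B_r(0)$. By Bishop--Gromov and volume almost rigidity \cite{DG}, we can rescale $X$ so that $|K|\le\delta$ and every $B_r(y)$ with $y\in B_{10}(x)$, $r\le10$, has a frame. Then $B_1(x)$ is a topological $n$-manifold \cite[Appendix 1]{CC}.

Under non-collapsed convergence the measures converge \cite{DG}. Locally uniform limits of functions whose Laplacians tend uniformly to zero are harmonic. Conversely, a harmonic function on a limit ball is, on smaller balls, a limit of harmonic functions \cite[\S4]{AH}. Together with the gradient estimate, a compactness argument gives the following for small $\delta$.
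\begin{enumerate}[(a)]
\item Let $\psi$ be a frame on $B_r(y)$, and let $|f|\le1$ and $r^2|\Delta f|\le\delta$ there. Then there is a harmonic $h$ on $B_r(0)$ with $|h|\le1$ and $|f-h\circ\psi|\le\tau^3$ on $B_{r/2}(y)$.
\item There is a harmonic map $u:B_5(x)\to\R^n$ within $\tau^3$ of a frame on $B_{10}(x)$.
\end{enumerate}
Fix $y\in B_1(x)$. Put $r_k=\tau^k$ and $B^k=B_{r_k}(y)$, and choose frames $\psi_k$ on $B^k$. Almost isometries of a Euclidean ball that fix the centre are close to orthogonal maps. After composing the frames with orthogonal maps we therefore have
\[
|u-u(y)-\psi_0|\le3\tau^3\text{ on }B^0,\qquad|\psi_{k+1}-\psi_k|\le\tau^3r_k\text{ on }B^{k+1}.
\]

\medskip
\emph{The map $u$ is a chart.} We claim that there are matrices $T_k$ with $|T_k|\le2^k$ such that $u_k=T_k(u-u(y))$ satisfies
\begin{equation}\label{eq:transf}
|u_k-\psi_k|\le\tau r_k/4\quad\text{on }B^k.
\end{equation}
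Take $T_0=I$. Given $T_k$, (a) provides a harmonic map $h$ with $|h|\le Cr_k$ and $|u_k-h\circ\psi_k|\le C\tau^3r_k$ on $B_{r_k/2}(y)$. Then $|h(0)|\le C\tau^3r_k$, and $|h-\mathrm{id}|\le C\tau r_k$ on $B_{r_k/4}(0)$. For $A=Dh(0)$, interior estimates give
\[
|A-I|\le C\tau,\qquad |h(z)-Az|\le C\tau^3r_k\quad(|z|\le2r_{k+1}).
\]
So $|A^{-1}u_k-\psi_{k+1}|\le C\tau^2r_{k+1}$ on $B^{k+1}$. For small $\tau$ we can take $T_{k+1}=A^{-1}T_k$.

If $r_{k+1}\le d(y,y')<r_k$, then \eqref{eq:transf} gives $|u_k(y')|\ge d(y,y')/2$. Assuming $\tau^{-\iota}\ge2$, we obtain
\begin{equation}\label{eq:lower}
|u(y')-u(y)|\ge\tfrac12\,d(y,y')^{1+\iota}.
\end{equation}
By invariance of domain, $u$ maps $B_{1/2}(x)$ homeomorphically onto an open set.

\medskip
\emph{The $C^{1,\alpha}$ estimate.} Let $\norm f_\cD\le1$. We construct affine functions $Q_k$ on $\R^n$ with $Q_k(u(y))=f(y)$, starting from the constant one. Put
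\[
M_k=\sup_{B^k}|f-Q_k\circ u|+r_k^2/\delta.
\]
Since $u$ is harmonic, (a) applies to $(f-Q_k\circ u)/M_k$. Taylor expansion of $h$ gives a linear function $l$ with $|\nabla l|\le CM_k/r_k$ and
\[
|f-Q_k\circ u-l\circ\psi_k|\le C\tau^2M_k\quad\text{on }B^{k+1}.
\]
On this ball $|\psi_k-u_{k+1}|\le\tau^2r_k$. Define $Q_{k+1}\circ u=Q_k\circ u+l\circ u_{k+1}$. Then, for small $\tau$,
\[
M_{k+1}\le C\tau^2M_k\le\tau^{2-\iota}M_k,\qquad|\nabla Q_{k+1}-\nabla Q_k|\le C2^k\frac{M_k}{r_k}\le CM_0r_k^{1-2\iota}.
\]
Hence $Q_k$ converges to an affine function $Q$. Using that $u$ is Lipschitz, and then \eqref{eq:lower}, we get
\[
|f(y')-Q(u(y'))|\le C'd(y,y')^{2-2\iota}\le C''|u(y')-u(y)|^{1+\alpha}.
\]
The constants $C',C''$ do not depend on $f$, $y$ or $y'$. This is the required $C^{1,\alpha}$ bound on a small ball around $u(x)$.
\end{proof}

\subsection{Alexandrov surfaces}

An Alexandrov surface of curvature at least $K$ has bounded integral curvature, with $\omega\ge Km$ and $\omega(\{x\})=2\pi-\theta(x)$. By Reshetnyak's theory, every point has a complex coordinate $w$ in which lengths are $\int e^U|\ud w|$, the area has density $e^{2U}$, and $-\Delta_wU=\omega$. See \cite{Mac,Res} and the appendix of \cite{Ric}. Upper gradients change by the factor $e^U$, so the Dirichlet energy is the Euclidean one. Hence $w$ is harmonic, and
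\begin{equation}\label{eq:conf}
\Delta_wf=e^{2U}\Delta f\qquad(f\in\cD).
\end{equation}

Fix $x$ and put $a=\theta(x)/\pi$. Take $w$ centred at $x$ and ranging over $\{|w|<2\}$. Let $\omega'$ be the restriction of $\omega$ to the punctured disc. By shrinking the chart we can make its total variation $\norm{\omega'}$ as small as we wish. We have
\[
e^{2U}=|w|^{a-2}e^{2V},\qquad V(w)=\frac1{2\pi}\int\log\frac1{|w-z|}\dd\omega'(z)+\text{harmonic}.
\]
By Jensen's inequality, as in \cite{BM}, $e^{p|V|}$ is locally integrable when $p\norm{\omega'}<4\pi$. So for every $p<2/(2-a)$, the function $e^{2U}$ is in $L^p$ near $0$.

\begin{proof}[Proof of Theorem \ref{thm:alex} (i)]
If $a>1$ we can take $p>2$. By \eqref{eq:conf}, the $W^{2,p}$ estimate and Morrey's embedding, $w$ restricts to an $\alpha$-chart with $\alpha=1-2/p$. This exponent can be taken arbitrarily close to $a-1$. Apply Proposition \ref{prop:criterion}.
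\end{proof}

Assume from now on that $a\le1$. We may assume $e^{2U}\in L^p$ for some $p>1$. Then $U$ is locally bounded below, because $\omega\ge Km$, and $d(x,\cdot)$ belongs to $W^{1,2p}$. So, for some $\delta>0$ and all $|w|,\rho\le1$,
\begin{equation}\label{eq:holder}
c|w|\le d(x,w)\le C|w|^\delta,\qquad\omega^-(\{|z|<\rho\})\le C\rho^\delta.
\end{equation}
Let $\bar V(\rho)$ be the mean of $V$ over $\{|w|=\rho\}$, and put
\[
\ell(\rho)=\rho^{a-1}e^{2\bar V(\rho)},\qquad I(\rho)=\int_0^\rho\ell.
\]
For a.e.\ $\rho$ we have $\rho\ell'/\ell=a-1-\omega'(\{|z|<\rho\})/\pi$. This is at most $C\rho^\delta$, and it tends to $a-1$ as $\rho\to0$. Consequently $I(\rho)\sim\rho\ell(\rho)/a$, and
\begin{equation}\label{eq:ell}
\ell(\rho')\le C\ell(\rho),\qquad\rho\ell(\rho)\le C\rho'\ell(\rho')\qquad(\rho\le\rho'\le1).
\end{equation}
It also follows that $\ell_0=\lim_{\rho\to0}\ell(\rho)$ exists in $(0,\infty]$. This limit is finite exactly when $a=1$ and $\int|\log|z||\dd|\omega'|<\infty$. By \eqref{eq:holder}, the latter is the condition in Theorem \ref{thm:alex} (iii).

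\begin{lemma}\label{lem:gradient}
Let $\norm f_*:=\norm f_\infty+\norm{\Delta f}_{C^{0,1/2}(X)}$ be finite. Then $f$ is $C^1$ on $\{0<|w|<1/2\}$, with $|\nabla_wf|\le C\norm f_*\ell(|w|)$. There is $L_f\in\R^2$ such that
\[
\frac{\nabla_wf(w)}{\ell(|w|)}=\frac{\Delta f(x)}a\,\frac w{|w|}+L_f+o(1)\qquad(w\to0).
\]
If $\ell_0=\infty$, then $L_f=0$.
\end{lemma}

\begin{proof}
Let $\norm f_*\le1$ and $A_j=\{2^{-j-1}\le|w|<2^{-j}\}$. Norms on $A_j$ refer to normalized Lebesgue measure. On the unit disc,
\[
V(w)-\bar V(|w|)=\frac1{2\pi}\int\log\frac{\max(|w|,|z|)}{|w-z|}\dd\omega'(z)+O(|w|).
\]
For $z\in A_i$, the $L^6(A_j)$ norm of the kernel is at most $C2^{-|i-j|}$. So the norms $\norm{V-\bar V}_{L^6(A_j)}$ are summable over $j\ge0$. If $\norm{\omega'}$ is small, Jensen's inequality bounds $e^{2|V-\bar V|}$ in $L^6(A_j)$, uniformly in $j$. By H\"older's inequality, the norms $\norm{e^{2(V-\bar V)}-1}_{L^3(A_j)}$ are summable. With \eqref{eq:conf} and \eqref{eq:holder} this gives
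\[
\Delta_wf=\Delta f(x)\frac{\ell(|w|)}{|w|}+R,\qquad\norm R_{L^3(A_j)}\le\eps_j2^j\ell(2^{-j}),\qquad\sum_j\eps_j\le C.
\]

On the unit disc, $f$ is the logarithmic potential of the right side plus a bounded harmonic function. The potential of the first term has gradient $\Delta f(x)I(|w|)\,w/|w|^2$. The potential of $R1_{A_j}$ has a continuous gradient. By H\"older's inequality and \eqref{eq:ell}, this gradient is bounded by
\[
C\eps_j\,\ell(2^{-j})\min(1,2^{-j}/|w|)\le C\eps_j\,\ell(|w|).
\]
Divide by $\ell(|w|)$ and sum over $j$. As $w\to0$ each term converges, with limit zero if $\ell_0=\infty$. The same holds for the harmonic part. Dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alex} (ii) and (iii)]
Apply Lemma \ref{lem:gradient} to each term of \eqref{eq:F}. In the norm of $C(X)$,
\begin{equation}\label{eq:DF}
\frac{\ud F}{\ell(|w|)}=b\dd|w|+L+o(1),
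\end{equation}
where
\[
b=\frac1a\sum_je^{-\lambda_jt}\Delta e_j(x)\,e_j,\qquad Lv=\sum_je^{-\lambda_jt}\ip{L_{e_j},v}\,e_j.
\]
We have $b\ne0$, since otherwise $p_\tau(x,\cdot)$ would be constant for every $\tau>0$. Give $\sH$ the norm $G_{F(x)}^{1/2}$. By Lemma \ref{lem:speed}, the $d_t$-length of a curve near $x$ is $1+o(1)$ times the length of its image under $F$.

\medskip
\emph{The case $\ell_0=\infty$.} Here $L=0$, so $F(w)-F(0)=I(|w|)(b+o(1))$. The circle $\{|w|=\rho\}$ has length $o(\rho\ell(\rho))=o(I(\rho))$. Hence
\[
d_t(w,w')=\norm b\,\big|I(|w|)-I(|w'|)\big|+o\big(I(|w|)+I(|w'|)\big).
\]
The lower bound comes from the chord in $\sH$, and the upper bound from a radial segment followed by an arc. Thus the tangent cone is $\R^+$.

\medskip
\emph{The case $\ell_0<\infty$.} Here $a=1$. We show that the linear map $(c,v)\mapsto cb+Lv$ is injective. If $cb+Lv=0$, the functional
\[
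\Lambda(f)=c\,\Delta f(x)+\ip{L_f,v}
\]
vanishes on all eigenfunctions. It is continuous for $\norm\cdot_*$, so it vanishes on every $e^{\tau\Delta}f$. If $\Delta f$ is Lipschitz, then $e^{\tau\Delta}\Delta f\to\Delta f$ uniformly and with bounded Lipschitz constants. So $e^{\tau\Delta}f\to f$ for $\norm\cdot_*$, and $\Lambda(f)=0$.

Now let $f=\chi\ip{w,v}$, with $\chi$ a cutoff equal to $1$ near $x$. Approximate $\Delta f$ in $L^2$ by Lipschitz functions of mean zero that vanish on a fixed neighbourhood of $x$. Inverting $\Delta$, we find $f_k\to f$ in $L^2$ such that $\Delta f_k$ is Lipschitz and $f_k$ is harmonic on that neighbourhood. Then
\[
0=\Lambda(f_k)=\ell_0^{-1}\partial_vf_k(0)\longrightarrow\ell_0^{-1}|v|^2.
\]
So $v=0$, and therefore $c=0$.

By \eqref{eq:DF}, $g_t$ is thus $\ell_0^2(1+o(1))$ times the metric induced by $w\mapsto|w|b+Lw$. The image of this map is the tangent cone. It is an injective linear image of a round cone, so it is a convex elliptic cone in a three-dimensional Euclidean space. It meets the unit sphere in a closed convex curve inside an open hemisphere. The length of this curve, which is the cone angle, lies in $(0,2\pi)$.
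\end{proof}

\begin{remark}
Lemma \ref{lem:speed} also holds on a closed connected sub-Riemannian manifold with a smooth positive measure. Indeed, the metric Dirichlet energy is the horizontal one \cite[\S11]{HK}, the spectrum is discrete, and the heat kernel is smooth and positive. By the subelliptic estimates, eigenfunction expansions of smooth functions converge in $C^\infty$, so $F$ is a smooth immersion. Hence $d_t$ is the distance of a smooth Riemannian metric. Erbar and Juillet proved this for the Heisenberg group and expected it for contact manifolds \cite{EJ}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} L.~Ambrosio and S.~Honda. Local spectral convergence in $\mathrm{RCD}^*(K,N)$ spaces. \emph{Nonlinear Anal.} 177, 2018.

\bibitem{AHPT} L.~Ambrosio, S.~Honda, J.~Portegies and D.~Tewodrose. Embedding of $\mathrm{RCD}^*(K,N)$ spaces in $L^2$ via eigenfunctions. \emph{J. Funct. Anal.} 280, 2021.

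\bibitem{BLM} L.~Bandara, S.~Lakzian and M.~Munn. Geometric singularities and a flow tangent to the Ricci flow. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 17, 2017.

\bibitem{BM} H.~Brezis and F.~Merle. Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions. \emph{Comm. Partial Differential Equations} 16, 1991.

\bibitem{BNS} E.~Bru\`e, A.~Naber and D.~Semola. Boundary regularity and stability for spaces with Ricci bounded below. \emph{Invent. Math.} 228, 2022.

\bibitem{Cam} S.~Campanato. Propriet\`a di una famiglia di spazi funzionali. \emph{Ann. Scuola Norm. Sup. Pisa} 18, 1964.

\bibitem{Che} J.~Cheeger. Spectral geometry of singular Riemannian spaces. \emph{J. Differential Geom.} 18, 1983.

\bibitem{CC} J.~Cheeger and T.~Colding. On the structure of spaces with Ricci curvature bounded below. I. \emph{J. Differential Geom.} 46, 1997.

\bibitem{CJN} J.~Cheeger, W.~Jiang and A.~Naber. Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below. \emph{Ann. of Math.} 193, 2021.

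\bibitem{CDS} S.~Conti, C.~De Lellis and L.~Sz\'ekelyhidi Jr. $h$-principle and rigidity for $C^{1,\alpha}$ isometric embeddings. In \emph{Nonlinear partial differential equations}, Abel Symp. 7, Springer, 2012.

\bibitem{DG} G.~De Philippis and N.~Gigli. Non-collapsed spaces with Ricci curvature bounded from below. \emph{J. \'Ec. polytech. Math.} 5, 2018.

\bibitem{EJ} M.~Erbar and N.~Juillet. Smoothing and non-smoothing via a flow tangent to the Ricci flow. \emph{J. Math. Pures Appl.} 110, 2018. arXiv:1603.00280.

\bibitem{Gang} D.~Gang. Second-order departure of the Gigli--Mantegazza flow from Ricci flow. arXiv:2608.14039.

\bibitem{GH} N.~Gigli and B.-X.~Han. The continuity equation on metric measure spaces. \emph{Calc. Var. Partial Differential Equations} 53, 2015.

\bibitem{GKO} N.~Gigli, K.~Kuwada and S.~Ohta. Heat flow on Alexandrov spaces. \emph{Comm. Pure Appl. Math.} 66, 2013.

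\bibitem{GM} N.~Gigli and C.~Mantegazza. A flow tangent to the Ricci flow via heat kernels and mass transport. \emph{Adv. Math.} 250, 2014.

\bibitem{HK} P.~Haj\l asz and P.~Koskela. Sobolev met Poincar\'e. \emph{Mem. Amer. Math. Soc.} 145, 2000.

\bibitem{HZ} S.~Honda and R.~Zhang. Regularity and structure of spaces with synthetic Ricci bounds and positive injectivity radius. arXiv:2608.16021.

\bibitem{Jia} R.~Jiang. Cheeger-harmonic functions in metric measure spaces revisited. \emph{J. Funct. Anal.} 266, 2014.

\bibitem{Mac} Y.~Machigashira. The Gaussian curvature of Alexandrov surfaces. \emph{J. Math. Soc. Japan} 50, 1998.

\bibitem{MN} A.~Mondino and A.~Naber. Structure theory of metric measure spaces with lower Ricci curvature bounds. \emph{J. Eur. Math. Soc.} 21, 2019.

\bibitem{OAI} OpenAI. Bi-Lipschitz coordinates at regular points of noncollapsed RCD spaces. Preprint, 2026, \texttt{github.com/openai/math}.

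\bibitem{Pet} A.~Petrunin. Alexandrov meets Lott--Villani--Sturm. \emph{M\"unster J. Math.} 4, 2011.

\bibitem{Res} Yu.~G.~Reshetnyak. Two-dimensional manifolds of bounded curvature. In \emph{Geometry IV}, Encyclopaedia Math. Sci. 70, Springer, 1993.

\bibitem{Ric} T.~Richard. Canonical smoothing of compact Alexandrov surfaces via Ricci flow. arXiv:1204.5461.

\bibitem{Tay} M.~Taylor. \emph{Tools for PDE}. American Mathematical Society, 2000.

\end{thebibliography}

\end{document}
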